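# A short proof of the Kelly–Wagner exponents for source coding with side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly and Wagner proved achievable error exponents for lossless source coding with a helper, for the discrete Wyner–Ziv problem, and for the Gaussian Wyner–Ziv problem. We prove all three, at full strength, from two short lemmas. We never analyse the codeword that the encoder selects. Instead we take a union bound over all codewords it could select, which keeps the codewords independent and loses nothing in the exponent. A final, independent section gives short proofs of their two converse bounds.

## 1. The theorem

Logarithms are natural, rates are nonnegative, and $[s]^+=\max(s,0)$. Bold letters denote sequences of length $n$. The source $(\mathbf X,\mathbf Y)$ consists of $n$ independent pairs with law $P$.

* **Helper problem.** Separate encoders describe $\mathbf X$ at rate $R_1$ and $\mathbf Y$ at rate $R_2$. The decoder sees both messages, and errs if its output differs from $\mathbf X$.
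* **Wyner–Ziv problem.** An encoder describes $\mathbf X$ at rate $R$. The decoder sees the message and $\mathbf Y$. It errs if its output satisfies $\frac1n\sum_i d(X_i,\hat X_i)>\Delta$, where $d$ is a real-valued distortion measure.

In either problem, let $P_e(n,\epsilon)$ be the infimum of the error probability when an encoder of rate $r$ may use $e^{n(r+\epsilon)}$ messages. The *error exponent* is
$$\lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}\ -\tfrac1n\log P_e(n,\epsilon).$$

Let $Q$ be a joint law of $X$, $Y$ and an auxiliary variable $Z$. We define a penalty $\pi$, computing all information quantities under $Q$. For the helper problem, put $(U,V)=(Y,X)$ and
$$
\pi(Q)=\begin{cases}\big[R_1-H(X|Z)-[I(Y;Z)-R_2]^+\big]^+&\text{if }H(X)\ge R_1,\\ \infty&\text{otherwise.}\end{cases}
$$
For the Wyner–Ziv problem, put $(U,V)=(X,Y)$ and, for a reconstruction map $f$,
$$
\pi(Q,f)=\begin{cases}0&\text{if }\mathbb E_Q\,d(X,f(Y,Z))\ge\Delta,\\ [R-I(X;Z)+I(Y;Z)]^+&\text{if }\mathbb E_Q\,d(X,f(Y,Z))<\Delta\text{ and }I(X;Z)\ge R,\\ \infty&\text{otherwise.}\end{cases}
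$$
In both cases set
$$
G(Q,f)=D(Q\,\|\,PQ_{Z|U})+\pi(Q,f),\qquad
E^*=\inf_{Q_U}\ \sup_{Q_{Z|U}}\ \inf_{Q_V}\ \sup_f\ \inf_Q\ G(Q,f).\tag{1}
$$
The last infimum is over laws with the marginals $Q_{UZ}$ and $Q_V$ already chosen. In the helper problem $f$ plays no role, so the last two infima merge.

**Theorem** (Kelly and Wagner [1, Theorems 1, 3 and 5]). *The error exponent is at least $E^*$ in each of the following cases.*

**(a)** *The helper problem with finite source alphabets, where $Z$ ranges over all finite alphabets.*

**(b)** *The Wyner–Ziv problem with finite source alphabets, where $Z$ ranges over all finite alphabets.*

**(c)** *The Wyner–Ziv problem with squared error and $P=N(0,\Sigma)$, where $\Sigma$ has unit variances and correlation $\zeta\in(-1,1)$. Here $Q$ is centered Gaussian with $\operatorname{Var}Z=1$. The five choices in (1) are, in order, $\sigma_X^2$, $\rho_{xz}\in(-1,1)$, $\sigma_Y^2$, $f(y,z)=\alpha y+\beta z$, and $(\rho_{xy},\rho_{yz})$.*

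The alphabet of $Z$ may depend on $Q_U$. We place no bound on $\alpha,\beta$, so (c) covers every value of the constant $M_\lambda$ in [1].

## 2. Earlier proofs, and what is new

The proof in [1] takes four appendices and eighteen lemmas. It follows the codeword selected by the encoder. This requires finding the law of that codeword, and then showing that conditioning on it does not make competing codewords more likely (inequalities (29) and (76) there). The latter step uses a case analysis and a coupling argument. In the Gaussian case it also uses a partition into shrinking cells, on top of a specially built theory of Gaussian type classes.

Wu and Joudeh [2] gave a second proof of (a), which they report as the best known achievable exponent. They construct codes for an oblivious relay channel and convert them to source codes by extending Ahlswede's permutation covering lemma. Li and Anantharam [3] obtained a short one-shot Wyner–Ziv bound, in which their Poisson matching lemma controls the dependence caused by selection. Its mismatch term is never zero, so it does not directly give the case $\pi=\infty$. Kelly and Wagner [4] also gave a graph-theoretic variant of (b) that exploits zeros of $P$; we do not treat it.

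**What is new is the proof, not the exponents.** The codebook is just large enough that the expected number of codewords matching the source is $e^{o(n)}$. We can therefore afford to count an error whenever *any* matching codeword would cause one. For a fixed position in the codebook, that event involves only independent codewords.

This removes the law of the selected codeword, the conditioning inequalities, the coupling and the cell partition. No type covering, permutation covering or matching lemma replaces them. One union bound, Lemma 2, serves for (a), (b) and (c).

The other ingredients are known. Type-by-type quantization and binning is the architecture of [1], and Lemma 1 condenses the compactness arguments there. Minimum-entropy and maximum-mutual-information decoding are classical [5]. Summing over all codewords is a familiar device elsewhere, for example in distributed hypothesis testing [6]. The outside facts used for the Theorem are the basic counting bounds for types and, for (c), a Chernoff bound and two classical density formulas.

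## 3. Proof for finite alphabets

Fix a real number $t<E^*$. For all large $n$ we construct a random code whose rates exceed the given ones by $o(1)$ and whose mean error probability is at most $e^{-nt+o(n)}$. Some realization does at least as well, which proves the theorem.

Put
$$J(Q)=D(Q\,\|\,P\times Q_Z)=D(Q_{XY}\|P)+I(XY;Z).$$
Since $\mathbb E_Q\log(Q_{Z|U}/Q_Z)=I(U;Z)$, we have
$$G(Q,f)=J(Q)-I(U;Z)+\pi(Q,f).\tag{2}$$

At length $n$ we use the auxiliary alphabet $\{1,\dots,\lfloor\sqrt n\rfloor\}$. The number of joint types is then at most
$$\tau=(n+1)^{|\mathcal X||\mathcal Y|\sqrt n}=e^{o(n)}.$$
We write $\hat H$ and $\hat I$ for empirical entropy and empirical mutual information.

### 3.1 Choosing the test channels

**Lemma 1.** *For all large $n$, we can assign to each type $a$ of $\mathbf U$ a joint type $b_a$ of $(\mathbf U,\mathbf Z)$ with marginal $a$, and to each $a$ and each type $c$ of $\mathbf V$ a map $f_{a,c}$, so that*
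$$G(Q,f_{a,c})>t\quad\text{for every joint type $Q$ with }Q_{UZ}=b_a,\ Q_V=c.$$

*Proof.* Fix $f$ and an auxiliary alphabet. The helper penalty is continuous on a closed set and infinite off it. The Wyner–Ziv penalty is the minimum of two such functions. By (2), $G(\cdot,f)$ is therefore lower semicontinuous.

Suppose that for infinitely many $n$ some type $a_n$ admits no valid assignment. We pass to subsequences freely, and first let $a_n\to a$. Since $t<E^*$, there is a channel $W$ into a finite alphabet such that the inner three optimizations in (1), at $Q_{UZ}=aW$, have value greater than $t$. Rounding the numbers $na_n(u)W(z|u)$ gives joint types $b_n\to aW$ on this alphabet with marginal $a_n$.

Since $b_n$ is not valid, there is a type $c_n$ for which no map works. Let $c_n\to c$. By the choice of $W$, some $f$ satisfies $G(Q,f)>t$ for all $Q$ with marginals $aW$ and $c$.

This $f$ does not work for $(b_n,c_n)$, so some $Q_n$ with those marginals has $G(Q_n,f)\le t$. Let $Q_n\to Q$. Then $Q$ has marginals $aW$ and $c$, and $G(Q,f)\le t$ by lower semicontinuity. This is a contradiction. ∎

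Let $I_a$ be the mutual information of $b_a$. Say that $\mathbf z$ *matches* a sequence $\mathbf u$ of type $a$ if $(\mathbf u,\mathbf z)$ has type $b_a$. Let $\mathbf Z_a$ be i.i.d. from the $Z$-marginal of $b_a$, independent of the source. Let $\hat Q$ be the type of $(\mathbf X,\mathbf Y,\mathbf Z_a)$. We need three estimates.

* **(A)** For $\mathbf u$ of type $a$, $\Pr(\mathbf Z_a\text{ matches }\mathbf u)\ge e^{-nI_a}/\tau$. Every match $\mathbf z$ has $\hat I(\mathbf u;\mathbf z)\ge I_a$ (here with equality).
* **(B)** For every $\mathbf v$ and $s\ge0$, $\Pr(\hat I(\mathbf v;\mathbf Z_a)\ge s)\le\tau e^{-ns}$.
* **(C)** $\mathbb E\,e^{nJ(\hat Q)}\le\tau$.

These follow from the basic bounds for types [5, Chapter 2]. For (A), there are at least $e^{nH(Z|U)}/\tau$ matches, each of probability $e^{-nH(Z)}$. For (B), a given joint type with $\mathbf v$ has probability at most $e^{nH(Z|V)}e^{-nH(Z)}=e^{-nI(V;Z)}$. The same bound with $(\mathbf x,\mathbf y)$ in place of $\mathbf v$ gives
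$$\Pr(\hat Q=Q)\le e^{-nD(Q_{XY}\|P)}e^{-nI(XY;Z)}=e^{-nJ(Q)},$$
which proves (C).

### 3.2 The quantizer and the union bound

Let $r$ be the rate available for $\mathbf U$, namely $R_2$ or $R$. For each type $a$, fill a table with independent copies of $\mathbf Z_a$. The table has
$$M_a=\big\lceil n^2\tau\, e^{n\min(I_a,r)}\big\rceil\ \text{ rows}\qquad\text{and}\qquad L_a=\big\lceil e^{n(I_a-r)}\big\rceil\ \text{ columns.}$$
Since $e^{n[I_a-r]^+}\le L_a\le2e^{n[I_a-r]^+}$,
$$n^2\tau e^{nI_a}\le M_aL_a\le4n^2\tau e^{nI_a}.\tag{3}$$

The encoder finds the type $a$ of $\mathbf U$ and selects the first matching entry of table $a$. It sends $a$ and the row number of that entry, or row 1 if nothing matches. This uses at most $e^{nr+o(n)}$ messages. Throughout, entries in different positions count as different entries, even if their values coincide.

**Lemma 2.** *Suppose that to each entry $\mathbf Z$ of each table $a$ we attach an event $F$ with two properties.*

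1. *If this entry is selected and the decoder errs, then $F$ occurs.*
2. *Whenever $\mathbf U$ has type $a$ and $\mathbf Z$ matches $\mathbf U$,*
$$\Pr(F\mid\mathbf X,\mathbf Y,\mathbf Z)\le2\tau e^{-n\hat\pi}.$$
*Here $\hat\pi=\pi(\hat Q,f_{a,c})$, where $\hat Q$ and $c$ are the types of $(\mathbf X,\mathbf Y,\mathbf Z)$ and $\mathbf V$.*

*Then the mean error probability is at most $e^{-n^2}+8n^2\tau^4e^{-nt}$.*

Property 2 conditions on the value of a fixed entry. It does not condition on that entry being selected.

*Proof.* By (A) and (3), given $\mathbf U$, the probability that nothing matches is at most
$$(1-e^{-nI_a}/\tau)^{M_aL_a}\le e^{-n^2}.$$
Any other error implies that some entry matches and its event $F$ occurs. Let $\chi_a$ be the indicator that $\mathbf U$ has type $a$ and $\mathbf Z_a$ matches it. By the union bound over all entries, followed by (3) and (A), this has probability at most
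$$
\sum_aM_aL_a\,\mathbb E\big[\chi_a\,2\tau e^{-n\hat\pi}\big]
\le8n^2\tau^2\sum_a\mathbb E\big[\chi_a\,e^{n(\hat I(\mathbf U;\mathbf Z_a)-\hat\pi)}\big].
$$
When $\chi_a=1$, Lemma 1 and (2) give $\hat I(\mathbf U;\mathbf Z_a)-\hat\pi\le J(\hat Q)-t$. By (C), each expectation on the right is at most $\tau e^{-nt}$. There are at most $\tau$ of them. ∎

It remains to give a decoder and the events $F$ for each problem.

### 3.3 Proof of (a)

The encoder of $\mathbf X$ sends a label. Each $\mathbf x$ with $\hat H(\mathbf x)<R_1$ gets a private label; there are at most $\tau e^{nR_1}$ such sequences. Every other $\mathbf x$ gets an independent uniform label from a further set of size $\lceil e^{nR_1}\rceil$.

The decoder minimizes $\hat H(\mathbf x'|\mathbf z')$ over sequences $\mathbf x'$ with the received label and entries $\mathbf z'$ of the received row. It outputs a minimizing $\mathbf x'$.

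For an entry $\mathbf Z$, let $F$ be the event that some $\mathbf x'\ne\mathbf X$ has the label of $\mathbf X$ and satisfies
$$\hat H(\mathbf x'|\mathbf z')\le\hat H(\mathbf X|\mathbf Z)\quad\text{for some $\mathbf z'$ in the row of }\mathbf Z.\tag{4}$$
Property 1 holds by the decoding rule.

For property 2, condition on the source and all tables. If $\hat H(\mathbf X)<R_1$, the label is private and $F$ is impossible. Otherwise, at most $L_a\tau e^{n\hat H(\mathbf X|\mathbf Z)}$ sequences $\mathbf x'\ne\mathbf X$ satisfy (4). Each has the label of $\mathbf X$ with probability at most $e^{-nR_1}$. So the conditional probability of $F$ is at most
$$\min\Big\{1,\ 2\tau e^{-n(R_1-\hat H(\mathbf X|\mathbf Z)-[I_a-R_2]^+)}\Big\}\le2\tau e^{-n\hat\pi}.$$
Lemma 2 proves (a). ∎

### 3.4 Proof of (b)

The decoder picks an entry $\mathbf z'$ of the received row that maximizes $\hat I(\mathbf Y;\mathbf z')$. It applies $f_{a,c}$ to $(\mathbf Y,\mathbf z')$ letter by letter.

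For an entry $\mathbf Z$, let $F$ be the event that at least one of the following holds:

* the reconstruction $f_{a,c}(\mathbf Y,\mathbf Z)$ has distortion greater than $\Delta$;
* another entry $\mathbf Z'$ of the same row has $\hat I(\mathbf Y;\mathbf Z')\ge\hat I(\mathbf Y;\mathbf Z)$.

Property 1 holds by the decoding rule.

For property 2, note that the distortion in question is $\mathbb E_{\hat Q}\,d(X,f_{a,c}(Y,Z))$. If it is at least $\Delta$, then $\hat\pi=0$ and there is nothing to prove. Otherwise only the second alternative can occur. The other entries are independent of $(\mathbf X,\mathbf Y,\mathbf Z)$, so (B) gives
$$\Pr(F\mid\mathbf X,\mathbf Y,\mathbf Z)\le\min\big\{1,\ (L_a-1)\,\tau e^{-n\hat I(\mathbf Y;\mathbf Z)}\big\}.$$
If $\hat I(\mathbf X;\mathbf Z)<R$, then $L_a=1$ and this is zero. If not, it is at most $\tau e^{-n\hat\pi}$, because $L_a-1\le e^{n(\hat I(\mathbf X;\mathbf Z)-R)}$. Lemma 2 proves (b). ∎

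## 4. The Gaussian case

Sections 3.2 and 3.4 use only Lemma 1, estimates (A)–(C), the bound $\tau$ on the number of types $a$, and the fact that the distortion is an expectation under $\hat Q$. We now supply these for the Gaussian source, with $m=n-3$ in place of $n$ in the exponents.

**Types.** Fix $t<E^*$. By the Chernoff bound, there is a constant $C>1$ such that $\|\mathbf X\|^2/n$ and $\|\mathbf Y\|^2/n$ both lie in $[1/C,C]$, except with probability at most $4e^{-nt}$. We count the exception as an error and restrict to its complement. Cut $[1/C,C]$ into $n$ equal intervals. The *type* of $\mathbf x$ is the interval containing $\|\mathbf x\|^2/n$, and likewise for $\mathbf y$.

Codewords are uniform on the sphere of radius $\sqrt n$. Let $\hat Q$ be the centered Gaussian law whose covariance is the Gram matrix of $(\mathbf X,\mathbf Y,\mathbf Z)$ divided by $n$. It is almost surely nonsingular. For linear $f$, the distortion is exactly $\mathbb E_{\hat Q}(X-f(Y,Z))^2$. If $\rho$ is the cosine of the angle between $\mathbf x$ and $\mathbf z$, then
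$$\hat I(\mathbf x;\mathbf z)=\iota(\rho):=-\tfrac12\log(1-\rho^2).$$

**Lemma 1.** In place of $b_a$, we choose a closed interval $B_a\subset[-1+\frac1n,1-\frac1n]$ of length $n^{-2}$. We require $G(Q,f_{a,c})>t$ for every nonsingular $Q$ with $\sigma_X^2\in a$, $\sigma_Y^2\in c$ and $\rho_{xz}\in B_a$.

The same proof shows that this is possible for large $n$. Along a subsequence, bad intervals $a_n$ shrink to a point $\sigma_X^2$. Choose $\rho\in(-1,1)$ of value greater than $t$ in (1), and try $B_{a_n}=[\rho,\rho+n^{-2}]$. Along a further subsequence, the resulting bad intervals $c_n$ shrink to a point $\sigma_Y^2$. Choose $f$ of value greater than $t$, and obtain $Q_n$ with $G(Q_n,f)\le t$.

The covariances of $Q_n$ are bounded, so a subsequence converges. By (2), $J(Q_n)$ is bounded, so the limit $Q$ is nonsingular. Thus $G(\cdot,f)$ is lower semicontinuous at $Q$, and $G(Q,f)\le t$ contradicts the choice of $f$.

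**Estimates (A) and (B).** Say that $\mathbf z$ *matches* $\mathbf x$ of type $a$ if their cosine lies in $B_a$. Put $I_a=\min_{B_a}\iota$, so every match has $\hat I(\mathbf x;\mathbf z)\ge I_a$.

The cosine between a codeword and a fixed nonzero vector has the classical density
$$\kappa_n(1-\rho^2)^{(n-3)/2}=\kappa_ne^{-m\iota(\rho)},\qquad -1<\rho<1.$$
Using $1-|\rho|\le1-\rho^2\le1$ in the normalizing integral gives $1/2\le\kappa_n\le n$. On $B_a$ we have $|\iota'|\le n$, and hence $\iota\le I_a+1/n$. Therefore
$$\Pr(\mathbf Z\text{ matches }\mathbf x)\ge\frac{e^{-mI_a}}{2en^2},\qquad\Pr(\hat I(\mathbf y;\mathbf Z)\ge s)\le2ne^{-ms}.$$

**Estimate (C).** Write $\mathbf Z=\sqrt n\,\mathbf Z_0/\|\mathbf Z_0\|$, with $\mathbf Z_0$ standard Gaussian. Let $K$ be the Gram matrix of $(\mathbf X,\mathbf Y,\mathbf Z_0)$ divided by $n$, and put
$$\delta(K)=D\big(N(0,K)\,\|\,P\times N(0,1)\big).$$
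Scaling the third variable does not change mutual information, so
$$\delta(K)=J(\hat Q)+D\big(N(0,K_{33})\,\|\,N(0,1)\big)\ge J(\hat Q).$$

For $k\ge3$ independent samples from a nonsingular law $N(0,\Gamma)$ on $\mathbb R^3$, the Gram matrix divided by $k$ has the Wishart density [7, Chapter 7]. On the positive definite matrices, this density is proportional to $(\det K)^{(k-4)/2}e^{-k\operatorname{tr}(\Gamma^{-1}K)/2}$. For $\Gamma=\operatorname{diag}(\Sigma,1)$ it equals
$$w_k(\det K)^{-2}e^{-k\delta(K)}$$
for a constant $w_k$. Comparing $k=n$ with $k=3$ gives
$$\mathbb E\,e^{mJ(\hat Q)}\le\mathbb E\,e^{m\delta(K)}=w_n\int(\det K)^{-2}e^{-3\delta(K)}\,dK=w_n/w_3.$$
For every $\epsilon>0$,
$$1/w_n\ge e^{-n\epsilon}\int_{\{\delta<\epsilon\}}(\det K)^{-2}\,dK.$$
This integral is positive and does not depend on $n$. Hence $w_n\le e^{o(n)}$.

**Conclusion.** Estimates (A)–(C) hold with $m$ in the exponents and
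$$\tau=\max\{2en^2,\ w_n/w_3\}=e^{o(n)}.$$
Use $m$ also in the exponents defining $M_a$ and $L_a$. Sections 3.2 and 3.4 then give a code of rate at most $R+o(1)$ with error probability at most
$$4e^{-nt}+e^{-n^2}+8n^2\tau^4e^{-mt}.$$
This proves (c) and completes the proof of the Theorem. ∎

## 5. The converse bounds

This section is not needed for the Theorem. It covers the two other theorems proved in [1]. We omit Theorem 4 of [1], a standard bound that is stated there without proof.

The first proof streamlines the argument of [1], with a tangent plane in place of its Karush–Kuhn–Tucker system. A stronger bound is due to Kang and Liu [8]; see also [9]. The second proof is the classical sphere-covering volume argument.

**Proposition 3** ([1, Theorem 2]). *If the alphabets are finite and $P(x,y)>0$ everywhere, the helper exponent $\eta$ satisfies*
$$\eta\le\inf_{Q_Y}\ \sup_{Q_{S|Y}:\,I(Y;S)\le R_2}\ \inf_{Q_{X|Y}:\,H(X|S)>R_1}D(Q_{XY}\|P),$$
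*where $X-Y-S$ is a Markov chain and $|\mathcal S|\le k:=|\mathcal X||\mathcal Y|+|\mathcal Y|+2$.*

*Proof.* Fix $Q_Y$ and real numbers $t<t'<\eta$. For a channel $W=Q_{X|Y}$, write $D(W)=D(Q_YW\|P)$. It suffices to find an admissible $S$ such that $H_W(X|S)\le R_1$ whenever $D(W)<t$.

If there is no such $W$, take $S$ constant. Otherwise, for small $\epsilon>0$, the set
$$\mathcal C_\epsilon=\{W:\ D(W)\le t,\ W(x|y)\ge\epsilon\text{ for all }x,y\}$$
is nonempty, compact and convex.

*Constructing $S$.* There are arbitrarily long codes with rates $R_i+\epsilon$ and error probability at most $e^{-nt'}$. Run such a code on the source $Q=Q_YW$, with $W\in\mathcal C_\epsilon$. Split according to whether $\log(Q^n/P^n)\le n(t+t')/2$. By Chebyshev's inequality, the error probability is at most $e^{-n(t'-t)/2}+O(1/n)$, uniformly in $W$.

Let $\mu$ be the helper's message. For one sufficiently long code, Fano's inequality now gives $H_W(\mathbf X|\mu)\le n(R_1+2\epsilon)$ for all $W\in\mathcal C_\epsilon$.

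Let $T$ be independent and uniform on $\{1,\dots,n\}$, and put $(X,Y,S)=(X_T,Y_T,(T,\mu,Y^{T-1}))$. Then $X-Y-S$ is Markov, and the law of $(Y,S)$ does not depend on $W$. The chain rule gives
$$nI(Y;S)=I(\mathbf Y;\mu)\le n(R_2+\epsilon).$$
Given $Y^{i-1}$, the sequence $X^{i-1}$ is independent of $(X_i,\mu)$. Hence, for $W\in\mathcal C_\epsilon$,
$$nH_W(X|S)=\sum_iH_W(X_i|\mu,Y^{i-1},X^{i-1})\le H_W(\mathbf X|\mu)\le n(R_1+2\epsilon).$$

*Reducing the alphabet.* Let $W^*$ maximize $H_W(X|S)$ on $\mathcal C_\epsilon$, and let $q(x|s)>0$ be the conditional law it induces. Define the linear function
$$\ell(W)=\sum_{x,y}W(x|y)\sum_sQ(s)Q(y|s)\log\frac1{q(x|s)}.$$
Gibbs' inequality gives $H_W(X|S)\le\ell(W)$ for all channels $W$, with equality at the strictly positive channel $W^*$. So the two functions have the same directional derivatives at $W^*$. By maximality and convexity, $\ell(W)\le\ell(W^*)\le R_1+2\epsilon$ on $\mathcal C_\epsilon$.

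Keep $Q(y|s)$ and $q$ fixed. By Carathéodory's theorem, we can replace the weights $Q(s)$ by weights on at most $k$ points while preserving $Q_Y$, $H(Y|S)$ and the $|\mathcal X||\mathcal Y|$ coefficients of $\ell$. The new $S$ has the same $I(Y;S)$. By Gibbs' inequality, it still satisfies $H_W(X|S)\le\ell(W)\le R_1+2\epsilon$ on $\mathcal C_\epsilon$.

Finally, let $\epsilon\to0$ along a sequence on which the law of $(Y,S)$ converges. The limit has $I(Y;S)\le R_2$, and $H_W(X|S)\le R_1$ for every strictly positive $W$ with $D(W)<t$. Continuity extends this to every $W$ with $D(W)<t$. ∎

**Proposition 4** ([1, Theorem 6]). *In the Gaussian problem, let $\Delta>0$ and $R>\frac12[\log((1-\zeta^2)/\Delta)]^+$. Even if the encoder also sees $\mathbf Y$, the exponent is at most*
$$\inf\big\{D(N(0,\Pi)\|P):\ \Pi\succ0,\ \operatorname{Var}_\Pi(X|Y)\ge\Delta e^{2R}\big\}.$$

*Proof.* Put $\gamma=\Delta e^{2R}/(1-\zeta^2)>1$ and $\phi(s)=\frac12(s-1-\log s)$. Given $\mathbf Y=\mathbf y$, the correctly reproduced sequences lie in at most $e^{n(R+\epsilon)}$ balls of squared radius $n\Delta$. Their total volume is at most that of one ball of squared radius $n\Delta e^{2(R+\epsilon)}$.

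The conditional law of $\mathbf X$ is $N(\zeta\mathbf y,(1-\zeta^2)I_n)$. Among sets of a given volume, the ball centered at $\zeta\mathbf y$ has the largest probability. Thus
$$P_e(n,\epsilon)\ge\Pr(\chi_n^2>n\gamma e^{2\epsilon}).$$
By Cramér's theorem, the right side is $e^{-n\phi(\gamma e^{2\epsilon})+o(n)}$. So the exponent is at most $\phi(\gamma)$. For every feasible $\Pi$, the chain rule for divergence gives
$$D(N(0,\Pi)\|P)\ge\phi\!\left(\frac{\operatorname{Var}_\Pi(X|Y)}{1-\zeta^2}\right)\ge\phi(\gamma).\qquad∎$$
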